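\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{question*}{Open question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\frac{a}{b}}
\newcommand{\word}{\mathbf{w}}

\begin{document}

\title[Avoiding powers with exponent close to $1$]{Avoiding powers with exponent close to $1$\\ over the natural numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pudwell and Rowland determined the lexicographically least $a/b$-power-free word on the non-negative integers for three infinite families of rationals between $9/7$ and $2$.
We determine it for infinitely many further families, which accumulate at $1$.
This proves two of their conjectures, and we find the exceptional rationals exactly.
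We disprove a companion conjecture on power-free morphisms.
We also obtain a family in which the length of the generating morphism is quadratic in $a$ and $b$.
Finally, for every $a/b>1$ we show that the $p$th letter is at most $\log_2 p$, which is sharp and replaces the known bound $O(\sqrt p)$.
\end{abstract}

\maketitle

\section{Introduction}

Since Thue~\cite{Thue} constructed an infinite square-free word on three letters, much work has gone into deciding which repetitions can be avoided on which alphabets.
On the alphabet $\Z_{\geq 0}$, avoiding a repetition is easy, and the interest lies in describing the lexicographically least word that does so.
Guay-Paquet and Shallit~\cite{GS} found such descriptions for integer powers and overlaps, and Rowland and Shallit~\cite{RSh} found one for $\frac32$-powers.

Throughout, $a>b$ are relatively prime positive integers.
An \emph{$\ab$-power of index $m\geq1$} is a word of length $ma$ with period $mb$.
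A word with no such factor is \emph{$\ab$-power-free}, and a morphism is \emph{$\ab$-power-free} if it preserves this property.
We write $\word_{a/b}$ for the lexicographically least infinite $\ab$-power-free word on $\Z_{\geq0}$.
A morphism is \emph{$k$-uniform} if the image of each letter has length $k$.
An integer sequence $f(i)_{i\geq0}$ is \emph{$k$-regular}~\cite{AS} if the sequences $f(k^ni+j)_{i\geq0}$, for $n\geq0$ and $0\leq j<k^n$, span a finitely generated $\Z$-module.

Pudwell and Rowland~\cite{PR} showed that $\word_{a/b}=\word_a$ for $\ab\geq2$.
Below $2$ they described $\word_{a/b}$, and proved that it is $k$-regular, for three infinite families.
These lie in the intervals $[\frac53,2)$, $(\frac32,\frac53)$, and $(\frac97,\frac43)$, and each has a coprimality condition on $b$.
They also treated a number of sporadic rationals by computer, the smallest being $\frac{27}{23}$.
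Rowland and Stipulanti~\cite{RSt} later determined $\word_{5/4}$.
To our knowledge, no other cases have been settled.

In this paper, we determine $\word_{a/b}$ on infinitely many intervals approaching $1$.
The description was conjectured in \cite[Conjectures~54 and 55]{PR}, up to an unspecified finite set of exceptions in each interval.
We identify these sets.
We also give an infinite family containing ten of the sporadic rationals of \cite{PR}, and a sharp growth bound valid for every $\ab$.
We do not settle whether $\word_{a/b}$ is always $k$-regular for some $k$.

The plan of the structural proofs comes from \cite{GS,PR}: show that every power is aligned with the morphism, and that decrementing a letter creates a power.
In \cite{PR} the first step relies on a bound for the indices that need checking.
Here that bound grows with the interval, so we use an integer labeling of the nonzero letters instead.
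No proof depends on machine computation.

The paper is organized as follows.
In Section~\ref{statements} we state the results and prove the growth bound.
Section~\ref{quadratic section} treats the interval $\frac75<\ab<\frac32$.
In Section~\ref{morphisms} we obtain $\ab$-power-free morphisms with $\ab$ close to $1$, and in Section~\ref{families} we relate them to $\word_{a/b}$.
Section~\ref{exceptions} concerns the exceptional rationals.

\section{From explicit rationals to families}\label{statements}

We number the positions in a word starting from $1$, whereas \cite{PR} starts from $0$.
We write $w(p)$ for the letter of $w$ at position $p$, and ``power'' means $\ab$-power.

\begin{notation*}
Let $d=a-b$, and let $e$ be the remainder of $b$ modulo $d$.
Cutting a word after each nonzero letter divides it into \emph{gaps}.
When $0<2e<d$, we name gaps by their lengths, which in the following list are increasing.
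\[
\begin{array}{ccccccccc}
W&Z&A&Y&X&B&V&C&I\\ \hline
e&d-e&d&d+e&2d-e&2d&2d+e&3d&a
\end{array}
\]
In the definition of a word, a gap of length $n$ stands for $0^{n-1}1$.
\end{notation*}

Consider $\word_{19/16}$.
After a prefix of length $169$, it splits into blocks of length $53$ with gap lengths $5,4,2,6,3,4,6,9,4,4,3,3$.
The $i$th block ends with $\word_{19/16}(i)+1$, except that the $19$th block ends with $10$.
The generalization proposed in \cite{PR} is as follows.
Let $r\geq3$ and $\frac{4r+1}{4r-1}<\ab<\frac{2r}{2r-1}$.
Equivalently, $b=(2r-1)d+e$ with $0<2e<d$.
Define words $v$ and $u$ by
\begin{align*}
v={}&I\,A^{2r-1}B^{r-1}VB^{r-1}A(YZ)^{r-1}VB^{r-1}AYB^{r-2}Y\\
&\cdot X(YZ)^{r-1}AYB^{r-2}CYB^{r-2}AW,\\
u\,1={}&X(YZ)^{r-2}BAYB^{r-2}CYB^{r-3}YAA.
\end{align*}
The length of $u\,1$ is $k=(2r+1)a-(2r-1)b$.
Let $u^*$ be obtained from $u$ by changing the $0$ at position $k-e$ to $1$.
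Define an infinite word $w$ recursively by
\begin{equation}\label{definition of w}
w=v\,\psi_1\psi_2\psi_3\cdots,\qquad
\psi_i=\begin{cases}u\,(w(i)+1)&\text{if $i\neq a$}\\ u^*\,0&\text{if $i=a$.}\end{cases}
\end{equation}
This is the word $\tau(\varphi^\infty(0'))$ of \cite[Conjecture~55]{PR}.

\begin{theorem}\label{main}
Let $r\geq3$ and $\frac{4r+1}{4r-1}<\ab<\frac{2r}{2r-1}$.
Then $\word_{a/b}$ is the word \eqref{definition of w} if and only if
\begin{equation}\label{conditions}
\gcd(b,2r+1)=1\quad\text{and}\quad(2r+4)a-(2r+5)b>2r+2.
\end{equation}
In that case $\word_{a/b}$ is $((2r+1)a-(2r-1)b)$-regular.
\end{theorem}

The inequality in \eqref{conditions} reads $5d-e>2r+2$, so it excludes only finitely many rationals for each $r$.
This proves \cite[Conjecture~55]{PR}.
Since $5d-e\geq14$, it excludes none for $r\leq5$, and the case $r=3$ is \cite[Conjecture~54]{PR}.
For $r=6$ it excludes only $\frac{37}{34}$, the exception observed in \cite{PR}.

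Next consider $\word_{71/50}$.
Pudwell and Rowland found that it is generated by a highly repetitive $8569$-uniform morphism, and they suggested that it might belong to an infinite family.
It does.

\begin{theorem}\label{quadratic}
Let $\frac75<\ab<\frac32$ with $b\equiv2\pmod4$ and $\gcd(b,4a+5)=1$.
Let $h=2a-b$.
Let $\varphi(n)$ be obtained from
\[
IAABY\,(BYZYBY)^{h/2-1}\,BYZWZ
\]
by changing the $1$ at position $(a+1)h$ to $2$ and the last letter to $n+1$.
Then $\varphi$ is $\ab$-power-free and $\word_{a/b}=\varphi^\infty(0)$.
In particular, $\word_{a/b}$ is $((2a-b)^2+5(a-b))$-regular.
\end{theorem}

This recovers the values of $k$ computed in \cite[Table~1]{PR} for
\[
\tfrac{31}{22},\ \tfrac{37}{26},\ \tfrac{49}{34},\ \tfrac{55}{38},\ \tfrac{59}{42},\ \tfrac{65}{46},\ \tfrac{67}{46},\ \tfrac{71}{50},\ \tfrac{73}{50},\ \tfrac{77}{54}.
\]

In both theorems, regularity follows from the description of the word and the following special case of a theorem of Rowland and Stipulanti~\cite{RSt}.
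Let $k\geq2$ and $R\geq S\geq0$.
If $f(ki+R+j)$ is independent of $i\geq0$ for each $0\leq j\leq k-2$, and $f(ki+R+k-1)=f(i+S)+1$ for all $i\geq0$, then $f$ is $k$-regular.
We apply this to $f(i)=\word_{a/b}(i+1)$, with $(R,S)=(|v|+ak,a)$ in Theorem~\ref{main} and $(R,S)=(0,0)$ in Theorem~\ref{quadratic}.

For arbitrary $\ab$, the bound $\word_{a/b}(p)=O(\sqrt p)$ was proved in \cite[Theorem~9]{PR}.
That proof uses the fact that the powers forbidding different letters at one position have different indices.
We show that these indices at least double, much as the borders of a square-free word do (compare \cite{GRS}).

\begin{theorem}\label{growth}
Let $\ab>1$.
If $\word_{a/b}(p)\geq c\geq1$, then $p\geq2^{c-1}a$.
In particular, $\word_{a/b}(p)\leq\log_2p$.
Moreover, for $c\geq2$, at most $16n/(2^cd)$ of the first $n$ letters of $\word_{a/b}$ are at least $c$.
\end{theorem}

\begin{proof}
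Two occurrences of a word of length $jd$ at distance $jb$ form a power of index $j$.
Therefore a factor of $\word_{a/b}$ that occurs twice at distance $jb$ has length less than $jd$.

Say that $(p,m)$ is an \emph{obstruction} if lowering the letter at position $p$ to some value creates a power of index $m$ ending at $p$.
That value is necessarily $\word_{a/b}(p-mb)$.
A finite power-free word can always be continued with new letters, so lexicographic-leastness implies that there are at least $c$ obstructions at $p$.
If $(p,m)$ and $(p,m')$ are two of them and $m<m'$, then the factor of length $md-1$ ending at $p-1$ also ends at $p-1-mb$ and at $p-1-m'b$.
Hence $md-1<(m'-m)d$, that is, $m'\geq2m$.
So some obstruction has $m\geq2^{c-1}$, and $p\geq ma\geq2^{c-1}a$.

For the last claim, let $M\geq2$ be a power of $2$, and divide the positions into consecutive cells of length $Md/2$.
If $(p,m)$ is an obstruction with $p\leq n$ and $M\leq m<2M$, then the open interval $(p-md,p)$ contains a cell.
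The cell and $m$ determine $p$, which is the first position after the cell where the letters at $p$ and $p-mb$ differ.
By the first paragraph, two values of $m$ for the same cell differ by more than $M/2$, so there are at most two.
This gives at most $4n/(Md)$ such obstructions.
Now sum over $M\geq2^{c-1}$.
\end{proof}

Since $\word_2(p)$ is the exponent of $2$ in $p$~\cite{GS}, the bound $\log_2p$ is attained infinitely often, and the base $2$ in the last claim cannot be increased.
The following question from \cite{PR} remains open.

\begin{question*}
Is every word $\word_{a/b}$ $k$-regular for some $k$?
\end{question*}

We end this section with the terminology used in the remaining proofs, where $\ab<2$.
A power of index $m$ ending at $p$ has a \emph{left arm} $(p-ma,p-mb]$ and a \emph{right arm} $(p-md,p]$, which carry the same word.
Corresponding letters or gaps of the arms \emph{face} each other.
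An arm \emph{spans} a gap if it contains both the gap and the nonzero letter preceding it.
The two arms span the same sequence $g$ of gaps.
If they contain a nonzero letter, then $md$ is less than the total length of $g$, the shorter of the two gaps preceding $g$, and the shorter of the two gaps following $g$.
We use this bound repeatedly.

A position $p$ is an \emph{$m$-mismatch} if exactly one of the letters at $p$ and $p-mb$ is $0$.
The right arm of a power of index $m$ contains no $m$-mismatch.
So to rule out index $m$ it suffices to give a sequence of $m$-mismatches whose steps are at most $md$.

Finally, let $\varphi$ be a $k$-uniform morphism such that $\varphi(n)$ is a fixed word followed by $n+1$.
Then $\varphi$ maps a power of index $m$ to a power of index $km$.
Conversely, if the image of a word contains a power of index $km$, then the last letters of the blocks show that the word itself contains a power of index $m$.

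\begin{notation*}
We write $x_y=xd+ye$, and
\[
[x,x']_y=\{x_y,(x+1)_y,\dots,x'_y\},\qquad
\langle x,x'\rangle_y=\{x_y,(x+2)_y,\dots,x'_y\}.
\]
Adding gap lengths formally in $d$ and $e$ assigns a definite pair $(x,y)$ to each nonzero letter.
The \emph{support} of a word is obtained by replacing its nonzero letters with $1$.
\end{notation*}

\section{The interval $\frac75<\ab<\frac32$}\label{quadratic section}

We begin with the simpler of the two structure theorems.

\begin{proof}[Proof of Theorem~\ref{quadratic}]
Here $b=2_1$, $a=3_1$, and $h=4_1=a+d$, with $0<2e<d$.
Since $b\equiv2\pmod4$, $d$ is odd and $4\mid e$, so $d\geq9$.
The length of $\varphi(n)$ is $k=h^2+5d\equiv a(4a+5)\pmod b$, so $\gcd(b,k)=1$.

Let $\beta=(BYZYBY)^\infty$.
This word has period $2h=8_2$, and its nonzero letters lie at $2_0,3_1,4_0,5_1,7_1,8_2$ modulo $8_2$.
The support of $\varphi(n)$ agrees with $\beta$ on the open interval $(h,h^2+h)$, which we call the \emph{core} of the block.
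Measured from position $h^2$ of a block, the nonzero letters near its junction with the next block lie at
\begin{equation}\label{junction}
0_0,\ 2_0,\ 3_1,\ 4_0,\ 4_1,\ 5_0,\ 8_1,\ 9_1,\ 10_1,\ 12_1,\ 13_2,\ 15_2,\ \dots.
\end{equation}
To show that $\varphi$ is $\ab$-power-free, suppose that the image of some word contains a power whose index $m$ is not divisible by $k$.

First let $m\leq5$.
In the coordinates \eqref{junction}, the values of $z=x-2y$ at nonzero letters are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
y&-2&-1&0&1&2&3\\ \hline
z&-4,-2,0&-3,-1,1&0,2,4,5&1,2,6,7,8,10&9,11,13&10,12,14
\end{array}
\]
Within a core the pattern repeats under $(y,z)\mapsto(y+2,z+4)$.
So for nonzero letters at $p<p'$ we have $y'-y\geq-1$.
Moreover, $y'-y\geq3$ implies $z'>z$, that is, $p'-p>(y'-y)b$.
If $p'-p=mb$, then $-1\leq y'-y\leq4$ and $y'-y\equiv m\pmod d$.
Hence $y'-y=m$, and therefore $m\leq2$.
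For $3\leq m\leq5$ both arms must then consist of zeros and lie in gaps $I$.
But one such gap is too short to hold both arms, and two are too far apart.

For $m\leq2$ we have shown that mismatches can be read off from the pairs $(x,y)$.
The following sequences of mismatches cross one period of $\beta$ and one junction.
\[
\begin{array}{c|l|l}
m&\text{period}&\text{junction}\\ \hline
1&[0,2]_0,[2,7]_1,[7,8]_2&[0,2]_0,[2,3]_1,[4,5]_0,5_2,[6,10]_1,[10,13]_2\\
2&2_0,4_0,5_1,7_1,7_3,9_3,10_2&2_0,4_0,5_0,6_2,8_1,10_1,12_1,12_3,14_3,15_2
\end{array}
\]
Their steps are at most $md$, since $2e<d$.

Now let $m\geq6$.
Since $k\nmid mb$, the arms do not span $I$ or $W$, which occur once per block.
They do not span an $A$ either, since it would face the other $A$ of $IAAB$, giving $md<3d$.
So each arm lies in a core.
For the same reason as for $I$ and $W$, neither arm contains the letter $2$ of its core.
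That letter divides the core into a long part and a short part, which are open intervals of lengths $ah$ and $dh$.
In particular $md<ah$.

Suppose the arms lie two or more blocks apart.
The word between them has length $m(d+e)>k$, so $m>h$ and both arms lie in long parts.
Then $m(d+e)\geq2k-ah>(5d+e)h$.
This contradicts $md<ah$, because $a(d+e)<d(5d+e)$.

In the remaining cases we use the fact that a factor of $\beta$ of length at least $6d$ determines its position modulo $2h$.
Indeed, a sequence of gaps that occurs at two incongruent positions is a factor of $YBY$, and the longest match is bounded by $|ZYBYZ|=6d$.
If the arms lie in adjacent blocks, we obtain $mb\equiv k\pmod{2h}$, which is impossible since $b$ is even and $k$ is odd.
If they lie in the same block, then $2h\mid mb$, so $h\mid m$ because $\gcd(b,2h)=2$.
Both arms then lie in the long part, which is too short for a power of length $ma\geq ah$.
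Hence $\varphi$, and with it $\varphi^\infty(0)$, is $\ab$-power-free.

It remains to show that decrementing a letter creates a power ending at that letter.
Changing the letters at $3_1,4_1,5_1,7_1,8_2$ in a block to $0$ creates powers of index $1,1,1,2,1$, respectively.
In the rest of the core, the letters at $2_0,3_1,4_0,5_1,7_1,8_2$ modulo $8_2$ give indices $1,1,2,1,1,1$.
All these arms lie in the block and consist of zeros, except that for $4_0$ the $1$ at $3_1$ faces the $1$ at $(-1)_{-1}$.

Changing the $2$ at $(a+1)h$ to $1$ gives the interval $(h,(a+1)h]$ period $2h$, so it creates a power of index $h$.
Changing the $1$ at $h^2+h$ to $0$ also creates a power of index $h$.
Its arms are $((d+1)h,(2d+1)h]$ and $((a+1)h,h^2+h]$, both of which agree with $\beta$.
Changing the last letter of a block, at $5_0$ in \eqref{junction}, to $0$ creates a power of index $1$ in which $2_0$ faces $4_1$.
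Finally, lowering the last letter of the $i$th block to $c\geq1$ corresponds under $\varphi$ to lowering the $i$th letter to $c-1$, which creates a power by induction.
\end{proof}

\section{$\ab$-power-free morphisms with $\ab$ close to $1$}\label{morphisms}

For the rest of the paper, $r,u,v,k,w$ are as in Equation~\eqref{definition of w}.
Let $q=2r$ and $N=2r+1\geq7$.
Then $d\geq3$ and
\[
b=(q-1)_1,\qquad a=q_1,\qquad k=(3q-1)_2=2b+Nd,\qquad |v|=(10q-6)_7.
\]
Conditions~\eqref{conditions} say that $\gcd(N,k)=1$ and $5d-e\geq N+2$.
In this section we prove the following.

\begin{proposition}\label{support}
Assume \eqref{conditions}.
Then every $\ab$-power in the support of $w$ has index divisible by $k$.
\end{proposition}

\subsection{Labeling the nonzero letters}

Define the \emph{label} of the nonzero letter at $x_y$ to be
\[
\lambda=2x-(3q-1)y.
\]
Table~\ref{positions} lists the nonzero letters of $v\,\psi_1$ and their labels.
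The positions are obtained by adding up the gaps in the definitions of $v$ and $u$.
Each later block is obtained by adding $(3q-1,2)$ to the pairs $(x,y)$ of the previous one, which does not change the labels.
The only irregularity is in $\psi_a$, where the letter in line~30 has $y$ lowered by $1$.
We call this the \emph{moved letter}.
Its label is $2N-8$, and the gaps beside it are $ZB$ instead of $AX$.

\begin{table}
\small
\[
\begin{array}{r|l|l|l|c|l}
\text{line}&\text{gaps}&\text{positions}&\text{labels}&m&\text{left arm}\\ \hline
1&I,A&[q,2q-1]_1&2-N,\dots,N-2&1&1\\
2&B&\langle2q+1,3q-3\rangle_1&N+2,\dots,3N-8&2&1\\
3&V,B&\langle3q-1,4q-3\rangle_2&0,\dots,2N-6&1&2,3\\
4&A&(4q-2)_2&2N-4&1&3\\
5&Y&\langle4q-1,5q-5\rangle_3&2-N,\dots,N-8&1&3\\
6&Z&\langle4q,5q-4\rangle_2&2N,\dots,4N-10&2&2,3\\
7&V,B&\langle5q-2,6q-4\rangle_3&N-2,\dots,3N-8&1&5,7\\
8&A&(6q-3)_3&3N-6&1&7\\
9&Y,B&\langle6q-2,7q-6\rangle_4&0,\dots,2N-10&1&7\\
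10&Y&(7q-5)_5&-N-4&2&6,7\\
11&X&(7q-3)_4&2N-4&1&9\\
12&Y&\langle7q-2,8q-6\rangle_5&2-N,\dots,N-8&1&9,10\\
13&Z&\langle7q-1,8q-5\rangle_4&2N,\dots,4N-10&2&7,8\\
14&A&(8q-4)_4&4N-8&1&11\\
15&Y,B&\langle8q-3,9q-7\rangle_5&N-2,\dots,3N-12&1&12\\
16&C&(9q-4)_5&3N-6&1&15\\
17&Y,B&\langle9q-3,10q-7\rangle_6&0,\dots,2N-10&1&15,16\\
18&A&(10q-6)_6&2N-8&1&16\\
19&W&(10q-6)_7&-N-4&2&13,14,15\\ \hline
20&X&(10q-4)_6&2N-4&1&17\ (27)\\
21&Y&\langle10q-3,11q-9\rangle_7&2-N,\dots,N-12&1&17\ (27,28)\\
22&Z&\langle10q-2,11q-8\rangle_6&2N,\dots,4N-14&2&15,16\ (25,26)\\
23&B&(11q-6)_6&4N-10&2&16\ (26)\\
24&A&(11q-5)_6&4N-8&1&20\\
25&Y,B&\langle11q-4,12q-8\rangle_7&N-2,\dots,3N-12&1&21,23\\
26&C&(12q-5)_7&3N-6&1&25\\
27&Y,B&\langle12q-4,13q-10\rangle_8&0,\dots,2N-14&1&25\\
28&Y&(13q-9)_9&-N-8&2&22,23\\
29&A&(13q-8)_9&-N-6&1&26\\
30&A&(13q-7)_9&-N-4&1&26
\end{array}
\]
\caption{The nonzero letters of $v$ (lines 1--19) and $\psi_1$ (lines 20--30), with the gaps that end at them.
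Where two gaps are named, the first applies only to the first position.
Labels increase in steps of $4$, except in line~1, where the step is $2$.
The last two columns are explained in Section~\ref{families}.}
\label{positions}
\end{table}

The line and label of a gap are those of its last letter.
All labels lie in $[-N-8,4N-8]$, and odd labels are at most $3N-6$.

Suppose there are nonzero letters at $x_y$ and at $x'_{y'}=x_y+mb$, with labels $\lambda$ and $\lambda'$.
Let $\Delta=\lambda'-\lambda$.
Since $\gcd(d,e)=1$, there is an integer $t$ such that
\begin{equation}\label{pairs}
x'-x=m(q-1)+te,\qquad y'-y=m-td.
\end{equation}
It follows that
\begin{equation}\label{key}
Nm+\Delta=tk.
\end{equation}
We have $|\Delta|\leq5N$ and $k=(3N-4)d+2e\geq9N-10>7N$.
Therefore $t\geq0$, and $t=0$ if $m\leq2$.
The length of a gap determines the change in label across it.
So in a power, $\Delta$ and $t$ are the same for all pairs of facing nonzero letters.

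\subsection{Powers of index $1$ and $2$}

\begin{lemma}\label{small index}
The support of $w$ contains no power of index $1$ or $2$.
\end{lemma}

\begin{proof}
Since $t=0$ for $m\leq2$, the position $x_y$ is an $m$-mismatch whenever exactly one of the pairs $(x,y)$ and $(x-m(q-1),y-m)$ belongs to a nonzero letter.
For $m=1$, Table~\ref{positions} gives the mismatches
\begin{gather*}
[q,2q-1]_1,\ [2q-1,4q-2]_2,\ [4q-2,6q-3]_3,\ [6q-3,7q-3]_4,\\
[7q-3,8q-6]_5,\ [8q-5,8q-4]_4,\ [8q-4,9q-4]_5,\\
[9q-4,10q-4]_6,\ [10q-4,11q-7]_7,
\end{gather*}
followed by the translates by $0,k,2k,\dots$ of
\begin{gather*}
[11q-6,11q-5]_6,\ [11q-5,12q-5]_7,\ [12q-5,13q-9]_8,\ [13q-9,13q-7]_9,\\
[13q-6,13q-5]_8,\ [13q-5,14q-10]_9,\ [14q-10,14q-8]_{10}.
\end{gather*}
For $m=2$ it gives
\begin{gather*}
\langle2q-1,3q-3\rangle_1,\ (3q-2)_3,\ \langle3q-1,4q-3\rangle_2,\ \langle4q-2,5q-4\rangle_2,\ (5q-3)_4,\\
\langle5q-2,6q-4\rangle_3,\ \langle6q-3,7q-5\rangle_5,\ \langle7q-3,8q-5\rangle_4,\ \langle8q-5,9q-7\rangle_5,\\
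(9q-7)_7,\ (9q-5)_6,\ \langle9q-4,10q-6\rangle_7,
\end{gather*}
followed by the translates of
\begin{gather*}
\langle10q-4,11q-6\rangle_6,\ \langle11q-6,12q-8\rangle_7,\ (12q-8)_9,\ (12q-6)_8,\\
\langle12q-5,13q-9\rangle_9,\ \langle13q-8,13q-6\rangle_9.
\end{gather*}
The moved letter affects one translate of each of $(13q-7)_9$ and $(14q-8)_{10}$ for $m=1$, and one translate of $(12q-8)_9$ for $m=2$.
In these three entries we lower the subscript by $1$.
Each sequence starts within $md$ of $mb$, and its steps are at most $md$ because $2e<d$.
\end{proof}

\subsection{Powers with $t=0$}

No gap after the first is longer than $3d$.
So the arms of a power of index $m\geq3$ contain a nonzero letter, and $t$ and $\Delta$ are defined.
From now on, primes refer to the right arm.

\begin{lemma}\label{t zero}
Every power of index $m\geq3$ in the support of $w$ has $t\geq1$.
\end{lemma}

\begin{proof}
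Suppose $t=0$.
Facing nonzero letters satisfy $\lambda=\lambda'+mN$ and $y=y'-m$, so $\lambda'\leq N-8$ and $y'\geq4$.
If the right letter is in line 9, 17, or 27, then $m=3$ and $\lambda$ is odd and at least $3N$, which is impossible.
Suppose it is in line 12 or 21, so that $\lambda'\geq2-N$ and $\lambda'\equiv N\pmod4$.
The bounds on labels force $m=3$, so $\lambda$ is a multiple of $4$ greater than $2N$.
Hence $\lambda=4N-8$ and $\lambda'=N-8$.
Then $y'=5$ and $y=2$, but the label $4N-8$ requires $y\geq4$.

So all nonzero letters of the right arm are in lines 10, 19, or 28--30, and none is the moved letter.
The arm is too long to lie inside $YX$, $WX$, or $YAZ$.
Therefore it lies inside $YAAX$ and spans an $A$, and $m\leq4$.
The facing $A$ has $y\geq5$ and label $2N-6$, $2N-4$, $3N-6$, or $3N-4$.
There is no such gap.
\end{proof}

\subsection{Powers with $t\geq1$}

The inequality in \eqref{conditions} enters through the next lemma.

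\begin{lemma}\label{arithmetic}
Assume $5d-e\geq N+2$.
Equation~\eqref{key} has no solution $t\geq1$ if either of the following holds.
\begin{itemize}
\item[(S)] $Nm+\Delta\leq8N-4$. This includes the case $m\leq4$, $\Delta\leq4N-4$.
\item[(L)] $\Delta=\eta N+2\delta$ for integers $\eta,\delta$ with $m+\eta+\delta\leq N+1$, and either $\delta\geq-4$ or $m+\eta-\delta\leq N+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (S), note that $8N-4<9N-10\leq k$.
For (L), let $s=2d-e\geq5$, so that $k=3Nd-2s$.
Equation~\eqref{key} becomes $2(ts+\delta)=N(3td-m-\eta)$.
Since $N$ is odd, there is an integer $j$ with $\delta=jN-ts$ and $m+\eta=3td-2j$.
If $j\geq1$, then
\[
m+\eta+\delta=t(d+e)+j(N-2)\geq N+2.
\]
If $j\leq0$, then $\delta\leq-5$ and
\[
m+\eta-\delta=t(5d-e)-j(N+2)\geq N+2.
\]
Each contradicts (L).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{support}]
By Lemmas~\ref{small index} and \ref{t zero}, a power has $m\geq3$ and $t\geq1$.
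If $\Delta=0$, then $k\mid m$ by Equation~\eqref{key}.
We assume $\Delta\neq0$ and show that (S) or (L) holds.

The quantity $z=x-(q-1)y$ is positive at every nonzero letter, and Equation~\eqref{pairs} gives $z'=z+tb\geq3q-1$.
In lines 1--7, only the last letter of line~7 has $z\geq3q-1$.
So every gap spanned by the right arm is in line~8 or later.
Let $g$ be the sequence of gaps spanned by the arms.
Then $g$ does not contain $I$ or $V$.
It does not contain $C$, $X$, or $W$, since each of these has only one label.
There are five cases.

\smallskip
\emph{Case 1: $g$ is empty.}
Each arm contains one nonzero letter, and the two gaps beside it have total length greater than $3d$.
Such letters have labels in $[2-N,3N-6]$, so $\Delta\leq4N-8$.
In the right arm the total is at most $|BC|=5d$, so $m\leq4$ and (S) holds.

\smallskip
\emph{Case 2: $g$ contains $A$.}
Call an $A$ \emph{low} if it is in line 1, 29, or 30, and \emph{high} otherwise.
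A low $A$ is preceded by $I$, $A$, or $Y$ and followed by $A$, $B$, $X$, or $Z$.
A high $A$ is preceded by $B$ or $Z$ and followed by $Y$ or $W$.
Fix two facing gaps $A$.

If one is low and the other high, then $g=A$ and $md<4d$, so $m=3$.
Either $\Delta\leq5N-4$ and (S) holds, or $\Delta=5N-2$ and (L) holds with $(\eta,\delta)=(5,-1)$.

If both are low, then the right one is in line 29 or 30, so $\Delta\leq2$.
The factors $YA$ and $AZ$ each occur with only one label, so they are not in $g$.
Hence the right arm lies inside $YAAX$ or $YAZ$, so $m\leq4$ and (S) holds.

Suppose both are high.
Lines 4 and 8 are less than $3b$ apart, so there are three possibilities.
\begin{itemize}
\item The right $A$ is in line~18, and the left is in line 4, 8, or 14.
We may take $(\eta,\delta)=(0,-2)$, $(-1,-1)$, or $(-2,0)$.
Since $md<|CYB^{r-2}AW|=Nd+2e$, (L) holds.
\item The left $A$ is in line~18, and the right is in line~24.
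Then $\Delta=2N$ and $md<|ZBAW|=4d$, so (S) holds.
\item The left $A$ is in line 4 or 8, and the right is in line 14 or 24.
Then $\Delta=\eta N-2\eta$ with $\eta\in\{1,2\}$.
The left context is $BBAYZ$ or $BBAYB^{r-2}Y$, and the right context is $ZAYB^{r-2}C$ or $ZBAYB^{r-2}C$.
So $md<|ZBAYB^{r-2}Y|=(N+1)d+e$, and (L) holds.
\end{itemize}

In the remaining cases $g$ is a nonempty word in $B,Y,Z$.
Call a gap $B$ \emph{isolated} if it is preceded by $Z$.
This happens in line~23, in the context $YZBA$, and after the moved letter, in the context $AZBYZ$.
No other $B$ is followed by $YZ$.

\smallskip
\emph{Case 3: an arm spans an isolated $B$.}
Since $\Delta\neq0$, the facing $B$ has a different context.
So $md$ is less than $|ZBYZ|=|AZBA|=5d-e$.
Gaps $B$ have labels in $[4,4N-10]$, so (S) holds.

\smallskip
\emph{Case 4: $g$ contains $B$, and neither arm spans an isolated $B$.}
Then $g$ is $B^j$, possibly with a $Y$ at one or both ends.
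If $g$ begins with $Y$, the two initial gaps have labels $0$ and $N-2$ in some order.
One arm then lies inside $AYB^{r-2}C$, so $m\leq N$, and (L) holds with $(\eta,\delta)=\pm(1,-1)$.
If $g=B^jY$, the final gaps are in line~10 on the left and line~28 on the right.
Then $\Delta=-4$ and $md<|YB^{r-3}YA|$, so (L) holds with $(\eta,\delta)=(0,-2)$.

Now let $g=B^j$.
Along a maximal run of gaps $B$, the value $\sigma=y\bmod2$ is constant.
Write $\lambda=\sigma N+2\zeta$ there, and extend $\zeta$ to an affine function of position with slope $1/d$.
The run and its two neighboring gaps occupy an interval $L<\zeta<R$.
With $\epsilon=e/d$, these intervals are as follows.
\[
\begin{array}{c|ccccccc}
\text{line}&2&3&7&9&15,25&17&27\\ \hline
\sigma&1&0&1&0&1&0&0\\
-L&2&2+\epsilon&3+\epsilon&1+\epsilon&2+\epsilon&1+\epsilon&1+\epsilon\\
q-R&1-\epsilon&1&2&3-\epsilon&2&3&5-\epsilon
\end{array}
\]
For the left arm we have $L\geq-2-\sigma-\epsilon$ and $R\leq q-1+\sigma$.
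For the right arm, which is beyond line~7, we have $L'\geq-1-\sigma'-\epsilon$ and $R'\leq q-2$.
Take $\eta=\sigma'-\sigma$ and $\delta=\zeta'-\zeta$.
Each arm has length $m$ in the coordinate $\zeta$, so $m-\delta<R-L'$ and $m+\delta<R'-L$.
Therefore $m+\eta\pm\delta<q+2+\epsilon$, and (L) holds.

\smallskip
\emph{Case 5: $g$ is a word in $Y,Z$.}
Suppose first that $g$ is a single gap.
Every $Y$ preceded by $C$ has label $0$, so at least one of the two facing gaps is not preceded by $C$.
That gap and its two neighbors have total length at most $5d$, so $m\leq4$.
Gaps $Y$ have labels in $[-N-8,N-2]$, and gaps $Z$ have labels in $[2N-8,4N-10]$.
So $\Delta\leq2N+6$ and (S) holds.

The factor $YY$ occurs with at most one label, and $ZZ$ does not occur.
So if $g$ is longer, it lies in a run $(YZ)^{r-1}$ or $(YZ)^{r-2}$ in each arm.
Write the labels of the letters with even $y$ in such a run as $2N+2\zeta$, where $-2\leq\zeta\leq q-4$, and extend $\zeta$ as before.
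The run and its neighboring gaps lie in $-4<\zeta<q-2+\epsilon$.
Hence $\Delta=2\delta$ with $m+|\delta|\leq q+2$, and (L) holds with $\eta=0$.
\end{proof}

Every word $(u\,1)^j$ is a factor of the support of $w$, so we obtain the following.

\begin{corollary}\label{morphism corollary}
Assume \eqref{conditions}.
Then the morphism $\varphi(n)=u\,(n+1)$ is $\ab$-power-free.
\end{corollary}

\section{Infinitely many families of words $\word_{a/b}$}\label{families}

We now account for the prefix $v$ and the block $\psi_a$.
Let $\ell=|v|$, and let $p^*=\ell+ak-e$ be the position of the moved letter.

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
Assume \eqref{conditions}.
Suppose $w$ contains a power, and choose one of least index.
By Proposition~\ref{support} this index is $km$ for some $m\geq1$.
The arms have length at least $3k$.
The right arm begins after position $bk>\ell$, so it spans no $V$ or $W$.
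If the left arm began at or before $\ell-e$, it would span the $V$ in line~7 or the $W$ in line~19.
So both arms lie after $\ell-e$.
In that range, $p^*$ is the only nonzero position in its class modulo $k$, and $\ell+ak$ is the only zero position in its class.
Therefore neither arm contains $p^*$ or $\ell+ak$.

Let $J$ be the set of $i\geq0$ such that $\ell+ik$ lies in the left arm.
Then $J$ consists of $md$ consecutive integers, and $a$ belongs to neither $J$ nor $J+mb$.
If $0\notin J$, Equation~\eqref{definition of w} gives $w(i)=w(i+mb)$ for all $i\in J$.
This is a power of index $m<km$, contrary to our choice.

If $0\in J$, then $J\subseteq[0,a)$, so $w(\ell+ik)=1$ for all $i\in J$.
Hence $w$ vanishes on $[mb,ma)$.
This fails for $m\geq3$ because no gap after the first is longer than $3d$.
It fails for $m=2$ at position $(2q-1)_1$.
For $m=1$ the power has length $ak$ and begins in $(\ell-e,\ell]$, so its right arm contains $p^*$, which we have excluded.
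Therefore $w$ is $\ab$-power-free.

For lexicographic-leastness, we prove by induction on $p$ that lowering $w(p)$ to any $c<w(p)$ creates a power ending at $p$, whose arms avoid position $a$ unless $p=a$.

First let $c=0$ and $p\neq p^*$.
The column $m$ of Table~\ref{positions} gives the index of such a power.
The last column lists the lines whose gaps contain its left arm.
For blocks after the first, the entries in parentheses apply and refer to the previous block.
Subtracting $mb=(m(q-1))_m$ from the listed positions shows that both arms consist of zeros, except in the following lines.
\[
\begin{array}{l|cccccc}
\text{line of $p$}&6&10&13&19&22&28\\ \hline
\text{nonzero letters of the right arm}&5&9&12&17,18&21&27\\
\text{nonzero letters of the left arm}&2&6&7&13,14&15\ (25)&22\\
\text{distance from the end of the arm}&1_{-1}&1_1&1_{-1}&1_1,0_1&1_{-1}&1_1
\end{array}
\]
All these letters equal $1$.
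The only arm that meets a gap of line~30 is the right arm for that line itself, so the irregularity in $\psi_a$ has no effect.
None of these arms contains position $a$ unless $p=a$.

Next let $p=p^*$.
The words $v,\psi_1,\dots,\psi_{a-1}$ all end with $0^{e-1}1$.
So changing $w(p^*)$ to $0$ gives the interval $(\ell-e,p^*]$ period $k$, which creates a power of index $k$.

Finally let $c\geq1$.
Then $p=\ell+ik$ with $i\neq a$ and $c-1<w(i)$.
By induction, lowering $w(i)$ to $c-1$ creates a power of some index $m$ whose arms avoid position $a$.
The blocks $\psi_j$ with $j$ in these arms all have the form $u\,(w(j)+1)$.
So lowering $w(p)$ to $c$ creates a power of index $km$, and this power lies after position $\ell>a$.
\end{proof}

\section{Exceptional rationals}\label{exceptions}

It remains to show that both conditions in \eqref{conditions} are needed.

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
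The factor of $w$ on the open interval $(\ell-e,p^*)$ has period $k$ and length $ak-1$.
If $n=\gcd(b,N)>1$, then $n\mid k$, and this factor contains a power of index $k/n$.

Now suppose $5d-e\leq q+2$.
Let $s=2d-e$, $\sigma=e\bmod2$, and $m=3d-\sigma$.
If $e$ is even then $5d-e$ is odd, so in both cases $m+s\leq q+1$.
Let $E$ be the set of $md$ consecutive positions $p$ with
\[
(3q-1-m)_1\leq p<(3q-1)_1.
\]
We claim that $E+\sigma b$ and $E+3db$ are the arms of a power of index $m$.
By lines 2 and 3 of Table~\ref{positions}, the nonzero letters in $E+\sigma b$ lie at the positions $x_1+\sigma b$ with $x+\sigma$ odd.
Since $3b=k-s$, we have $x_1+3db=(x-s)_1+dk$, and here $x-s\geq2q-2$.
Line~25 of the block $\psi_{d-2}$ is $\langle2q-1,3q-5\rangle_1+dk$, and the preceding nonzero letter is at $(2q-2)_0+dk$.
So the nonzero letters in $E+3db$ lie at the positions $x_1+3db$ with $x-s$ odd.
All these letters equal $1$, and $s\equiv\sigma\pmod2$, which proves the claim.
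\end{proof}

For $\frac{37}{34}$ this construction gives a power of index $8$ ending at the $411$th letter, which is the power reported in \cite{PR}.

A similar repetition can occur without involving $v$.
Pudwell and Rowland \cite[Conjecture~51]{PR} conjectured that the morphism of Corollary~\ref{morphism corollary}, defined by the same formula, is $\ab$-power-free whenever $\frac{2r+1}{2r}<\ab<\frac{2r}{2r-1}$, $\ab\neq\frac{4r+1}{4r-1}$, and $\gcd(b,2r+1)=1$.
They proved this for $3\leq r\leq6$.
It fails for $r=7$.

\begin{proposition}
Let $r=7$ and $\ab=\frac{44}{41}$.
Then $\varphi(n)=u\,(n+1)$ is not $\ab$-power-free.
\end{proposition}

\begin{proof}
Here $d=3$, $e=2$, and $k=127$.
The factor $YB^5C$ of $u$ begins with $0^41(0^51)^50^5$, which has length $40$ and period $6$.
So in $\varphi(0000)$, letters $13$ through $39$ of the first copy of this factor agree with letters $1$ through $27$ of the fourth copy.
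These two words have length $27=9d$ and lie at distance $3\cdot127-12=9b$.
Hence $\varphi(0000)$ contains a power of index $9$, although $0000$ is $\frac{44}{41}$-power-free.
\end{proof}

\end{document}
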